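\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CS}{C(S^3_{pq\theta})}

\title{\Large\bf THE K-THEORY OF HEEGAARD-TYPE QUANTUM 3-SPHERES FROM A SINGLE EXTENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baum, Hajac, Matthes and Szyma\'nski that both
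$K$-groups of the quantum 3-spheres $S^3_{pq\theta}$ are infinite cyclic. For all values
of the parameters, the defining relations directly exhibit $\CS$ as an extension of the
algebra of a quantum solid torus by $\cK\ot C(S^1)$. The six-term exact sequence of this
extension yields the $K$-groups together with their generators.
\end{abstract}

\section*{Introduction}

The 3-sphere is a union of two solid tori, and it can be deformed by deforming these two
pieces. Matsumoto \cite{m91} did so using the noncommutative torus, and Calow and Matthes
\cite{cm02} using the quantum disc. The spheres $S^3_{pq\theta}$ combine both kinds of
deformation. Baum, Hajac, Matthes and Szyma\'nski \cite[Theorem~4.1]{bhms} proved that, for
$0\le p,q,\theta<1$, they have the same $K$-groups as~$S^3$.

Their proof has three stages. First, $\CS$ is shown to be independent of $p$ and~$q$. Next,
$C(S^3_{00\theta})$ is identified with a fiber product of two crossed products. Finally,
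the $K$-groups of these crossed products and of the noncommutative torus are inserted into
the Mayer--Vietoris sequence.

Other approaches are known. The case $\theta=0$ was settled earlier in \cite{hms06} by
dividing the tensor square of the Toeplitz algebra $\cT$ by the compact operators. For
$p=q=0$, the theory of twisted higher-rank graph algebras shows that the $K$-groups do not
depend on~$\theta$ \cite[Example~5.6]{kps13}, and there is a version for all odd spheres
\cite{hnpsz}. Closest to our argument is the work of Weber \cite{w13} on the twisted tensor
product $\cT\ot_\theta\cT$. He presents it as an extension of $\cT\rtimes_\theta\Z$ by
$\cK\ot\cT$, computes its $K$-theory, and identifies the kernel of its map onto
$C(S^3_{00\theta})$ with~$\cK$. The theorem follows from these results by a further
six-term sequence and the first stage of~\cite{bhms}.

Our starting point is that removing a closed solid torus from $S^3$ can leave an open
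solid torus. The quantum version of this fact is an exact sequence
\[
0\lra\cK\ot C(S^1)\lra\CS\lra\cT\rtimes_\theta\Z\lra0 .
\]
It is the counterpart for the sphere of Weber's extension, and it can be deduced from the
first two stages of~\cite{bhms}. What we observe is that it follows in a few lines from the
relations themselves, whatever $p$ and $q$ are, and that it is all one needs. Its connecting
maps are found at sight, just as in the familiar computation for $SU_q(2)$ \cite{mnw90}.
Thus we never compare spheres with different parameters, and we use no fiber product,
noncommutative torus, twisted tensor product or graph algebra. The Pimsner--Voiculescu
sequence is applied once, to~$\cT$, and even this can be replaced by an explicit homotopy.

Section~1 collects standard facts. In Section~2 we find a copy of $C(S^1)$ in the sphere
algebra, and in Section~3 we build the extension from it. The $K$-groups are read off in
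Section~4.

\section{Preliminaries}

We fix a real number $\theta$ and put $\mu:=e^{2\pi i\theta}$. We write $\cK$ for the
compact operators on $\ell^2(\N)$, $\N=\{0,1,\dots\}$, and $E_{kl}$ for its matrix units.
Ideals are closed and two-sided.

\subsection{Tools from K-theory}

We use stability and the six-term exact sequence of an extension. If a unitary $u$ in the
quotient lifts to an isometry $t$, then the index map sends $[u]$ to $-[1-tt^*]$
\cite[Sections 8.3 and 9.3]{b98}. The groups $K_0(C(S^1))$ and $K_1(C(S^1))$ are infinite
cyclic, generated by the unit and the coordinate function, respectively. For an
automorphism $\alpha$ of a $C^*$-algebra $A$, and $j=0,1$, the Pimsner--Voiculescu sequence
\cite[Theorem~10.2.1]{b98}
\begin{equation}\label{pv}
K_j(A)\xrightarrow{1-\alpha_*}K_j(A)\lra K_j(A\rtimes_\alpha\Z)\lra
K_{1-j}(A)\xrightarrow{1-\alpha_*}K_{1-j}(A)
\end{equation}
is exact. Its second arrow is induced by the inclusion.

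\subsection{The quantum disc and the quantum solid torus}

The Toeplitz algebra $\cT$ is the universal $C^*$-algebra of an isometry~$s$. It has
$K_0(\cT)=\Z[1]\cong\Z$ and $K_1(\cT)=0$. The algebra of the quantum solid torus is the
crossed product $Q:=\cT\rtimes_\theta\Z$, that is, the universal unital $C^*$-algebra for
the relations
\begin{equation}\label{solid}
s^*s=1,\qquad u^*u=1=uu^*,\qquad usu^*=\bar\mu s .
\end{equation}
It is well known that $\cT$ is also the $C^*$-algebra of the quantum disc \cite{kl93}.
Here is a proof by the fixed-point method (cf.\ \cite{jsw94}).

\begin{lemma}\label{disc}
Let $0\le r<1$. In any unital $C^*$-algebra, $z\mapsto s:=z|z|^{-1}$ is a bijection from
the solutions of $z^*z=rzz^*+1-r$ onto the isometries. Moreover:
\begin{enumerate}
\item[(1)] $z$ and $s$ generate the same unital $C^*$-algebra;
\item[(2)] if $z$ or $s$ is unitary, then $z=s$;
\item[(3)] for a unitary $u$, we have $uzu^*=\bar\mu z$ if and only if $usu^*=\bar\mu s$.
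\end{enumerate}
\end{lemma}
\begin{proof}
For any solution, $h:=z^*z\ge1-r$ is invertible. Hence solutions correspond, via the polar
decomposition $z=sh^{1/2}$, to pairs consisting of an isometry $s$ and a positive invertible
$h$ with $h=rshs^*+1-r$. For a given $s$, the linear map $h\mapsto rshs^*$ has norm less
than~1, so this equation has exactly one solution:
\[
h=(1-r)\bigl(1+rss^*+r^2s^2s^{*2}+\cdots\bigr)\ \ge\ 1-r .
\]
This proves bijectivity and (1). The two formulas for $h$ show that $h=1$ in (2), and that
either condition in (3) makes $u$ commute with~$h$. Both assertions follow.
\end{proof}

\section{The universal C*-algebras}

\begin{definition}[\cite{bhms}]
For $0\le p,q<1$, the algebra $C:=\CS$ is the universal unital $C^*$-algebra with generators
$a,b$ and relations
\begin{gather}
(1-aa^*)(1-bb^*)=0,\label{sphere}\\
a^*a=paa^*+1-p,\qquad b^*b=qbb^*+1-q,\label{discs}\\
ab=\mu ba,\qquad ab^*=\bar\mu b^*a.\label{twist}
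\end{gather}
\end{definition}

\noindent
It exists because (\ref{discs}) forces $\|a\|,\|b\|\le1$ in every bounded representation.
Put
\begin{equation}\label{tew}
t:=b|b|^{-1},\qquad e:=1-tt^*,\qquad w:=ae .
\end{equation}
By Lemma~\ref{disc}, $t$ is an isometry, and $a$ and $t$ generate~$C$. In particular, $e$ is
a projection with $t^*e=0$. By (\ref{twist}), $a$ commutes with $b^*b$, and hence with
$|b|^{-1}$. Therefore
\begin{equation}\label{at}
at=\mu ta,\qquad a^*t=\bar\mu ta^*,\qquad ae=ea .
\end{equation}

\begin{lemma}\label{circle}
The $C^*$-algebra $W$ generated by $w$ has unit $e$, and there is an isomorphism
$W\cong C(S^1)$ taking $w$ to the coordinate function.
\end{lemma}
\begin{proof}
Since $b^*e=|b|t^*e=0$, multiplying (\ref{sphere}) on the right by $e$ gives $aa^*e=e$. Now
(\ref{discs}) gives $a^*ae=e$. Thus $ww^*=e=w^*w$, so $w$ is a unitary of~$W$. It remains to
see that every $\lambda\in S^1$ lies in its spectrum. On the standard basis of $\ell^2(\N)$,
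the formulas
\[
a\,\xi_k=\lambda\mu^k\xi_k,\qquad b\,\xi_k=\sqrt{1-q^{k+1}}\;\xi_{k+1},
\]
taken from \cite{bhms}, define a representation of~$C$. Indeed, here $a$ is unitary,
$aba^*=\mu b$, and $b$ satisfies (\ref{discs}). In this representation $t$ is the unilateral
shift and $e$ is the projection onto $\mathbb C\xi_0$, so $w\xi_0=\lambda\xi_0$.
\end{proof}

\section{The solid-torus extension}

We now identify the open solid torus and its complement.

\begin{proposition}\label{ext}
Let $J$ be the ideal of $C$ generated by $e$. There are isomorphisms
\[
\cK\ot W\cong J,\quad E_{kl}\ot y\mapsto t^kyt^{*l},
\qquad\text{and}\qquad
C/J\cong Q,\quad t+J\mapsto u .
\]
\end{proposition}
\begin{proof}
From $t^*t=1$ and $t^*e=0$ we get $et^{*k}t^le=\delta_{kl}e$. Hence the first formula defines
a $*$-homomorphism on each matrix algebra $M_n(W)$. It is injective, because the $(k,l)$
entry of a matrix is recovered from its image $x$ as $et^{*k}xt^le$. It is therefore
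isometric, and we obtain an embedding of $\cK\ot W$ into $J$ whose range contains~$e$. This
range is stable under left multiplication by $t$ and $t^*$, which shift $k$ or give zero.
It is also stable under left multiplication by $a$ and $a^*$, as (\ref{at}) gives
\[
a\,t^ky=\mu^k\,t^k(wy),\qquad a^*t^ky=\bar\mu^k\,t^k(w^*y),\qquad y\in W .
\]
Being closed and self-adjoint, the range is an ideal, so it equals~$J$.

Passing to $C/J$ imposes the additional relation that $t$ be unitary. By
Lemma~\ref{disc}(2), this is the same as requiring $b$ to be unitary, and then $b=t$. For a
unitary $b$, the relations (\ref{sphere})--(\ref{twist}) reduce to
\[
a^*a=paa^*+1-p,\qquad bab^*=\bar\mu a .
\]
By Lemma~\ref{disc}, the invertible change of generators $s=a|a|^{-1}$, $u=b$ turns these
into (\ref{solid}). Thus $C/J$ and $Q$ have the same universal property.
\end{proof}

\section{The K-groups}

We treat the solid torus in the usual way, as is done in \cite{bhms}. An automorphism of
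$\cT$ fixes $[1]$, so $1-\alpha_*=0$ in (\ref{pv}). Consequently,
\begin{equation}\label{kq}
K_0(Q)=\Z[1]\cong\Z,\qquad K_1(Q)\cong K_0(\cT)\cong\Z .
\end{equation}
By Lemma~\ref{circle} and Proposition~\ref{ext}, the groups $K_0(J)$ and $K_1(J)$ are also
infinite cyclic, with generators $[e]$ and $[w+1-e]$. Consider the exact sequence
\begin{equation}
\begin{CD}
K_0(J) @>>> K_0(C) @>>> K_0(Q)\\
@A{\mathrm{ind}}AA @. @VV{\exp}V\\
K_1(Q) @<<< K_1(C) @<<< K_1(J).
\end{CD}
\end{equation}
The generator $[1]$ of $K_0(Q)$ comes from $K_0(C)$, so $\exp=0$. The unitary $u$ lifts to
the isometry $t$, so $\mathrm{ind}[u]=-[e]$. Hence $\mathrm{ind}$ maps $\Z$ onto $\Z$, and is
therefore bijective. By exactness, $K_0(C)\to K_0(Q)$ and $K_1(J)\to K_1(C)$ are
isomorphisms. We have proved:

\begin{theorem}\label{main}
For all $0\le p,q<1$ and all real $\theta$,
\[
K_0(\CS)\cong\Z\cong K_1(\CS).
\]
The first group is generated by $[1]$, and the second by the class of the unitary $ae+1-e$,
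where $e=1-b(b^*b)^{-1}b^*$.
\end{theorem}

\begin{remark}
The proof is complete, but one can also obtain (\ref{kq}) without the Pimsner--Voiculescu
sequence or the $K$-groups of $\cT$, by shrinking the solid torus to its core circle. The
method is that of Cuntz \cite{c84}, with the homotopy in the form used by Pimsner \cite{p97}.

Let $D\subseteq Q$ be the copy of $C^*(\Z)\cong C(S^1)$ generated by~$u$. We claim that this
inclusion induces an isomorphism in $K$-theory. Represent $Q$ faithfully and unitally on a
Hilbert space~$\cH$. For $\tau\in[0,1]$, define operators on $\ell^2(\N)\ot\cH$ by the
strongly convergent sums
\[
S_\tau:=\tau E_{00}\ot s+\sqrt{1-\tau^2}\,E_{10}\ot1+\sum_{k\ge1}E_{k+1,k}\ot1,
\qquad
U:=\sum_{k\ge0}E_{kk}\ot\bar\mu^ku .
\]
They satisfy (\ref{solid}), so $s\mapsto S_\tau$, $u\mapsto U$ defines a pointwise
norm-continuous path of representations $\varphi_\tau$ of~$Q$. The last one is an orthogonal
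sum $\varphi_1=\iota+\psi$, where $\iota(x):=E_{00}\ot x$ and $\psi$ is the part acting on the
coordinates $k\ge1$.

Let $X$ be $D$ or $Q$. Then $\psi(s)$ and $\psi(u)$ are multipliers of $\cK\ot X$, so
\[
R_X:=\{(x,\psi(x)+y)\mid x\in Q,\ y\in\cK\ot X\}
\]
is a $C^*$-algebra. It is an extension of $Q$ by $\cK\ot X$, split by $(\id,\psi)$. Thus
$K_j(\cK\ot X)$ is the kernel of $K_j(R_X)\to K_j(Q)$. Evaluating on $s$ and $u$, we see that
every $(\id,\varphi_\tau)$ takes values in $R_Q$, and that $(\id,\varphi_0)$ takes values
in~$R_D$. This gives a homomorphism
\[
\gamma:=(\id,\varphi_0)_*-(\id,\psi)_*:\ K_j(Q)\lra K_j(\cK\ot D).
\]
By homotopy invariance, $\gamma$ followed by $K_j(\cK\ot D)\to K_j(\cK\ot Q)$ equals
$(\id,\varphi_1)_*-(\id,\psi)_*=\iota_*$. Since $\varphi_0=\varphi_1$ on $D$, the map
$K_j(D)\to K_j(Q)$ followed by $\gamma$ equals $(\iota|_D)_*$. Both composites are the
stability isomorphisms, which proves the claim.
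\end{remark}

\end{document}
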